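\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Random chains and operators on $C(\omega^{\omega^\alpha})$]
{Random chains and surjections which do not preserve
$C(\omega^{\omega^\alpha})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Alspach's theorem that, for
countable ordinals with $1\leq\zeta<\alpha<\zeta\omega$, some surjective
operator on $C(\omega^{\omega^\alpha})$ preserves no copy of that space. The
operator is given by one formula: it averages a function over random subchains
of a chain in a tree. Neither the Wolfe index nor the Szlenk index is used.
\end{abstract}

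\maketitle

An operator \emph{preserves} a Banach space $X$ if it is an isomorphism on
some subspace isomorphic to $X$. Alspach \cite{A1} found a surjection of
$C(\omega^{\omega^2})$ onto itself which does not preserve
$C(\omega^{\omega^2})$, and Gasparis extended the example to successor
exponents (see the account in \cite{A2}). On the other hand, it follows from
work of Bourgain \cite{B} that for uncountably many $\alpha$ there is no such
surjection on $C(\omega^{\omega^\alpha})$. In \cite{A2} Alspach showed that
there is one whenever $1\leq\zeta<\alpha<\zeta\omega<\omega_1$. Our purpose is
to give a simpler proof of this result, which is Theorem \ref{main} below.

The proof in \cite{A2} builds compact spaces and sets of measures by a
transfinite gluing procedure, and obtains surjectivity from an order relation
on the measures. It then estimates the index of Wolfe \cite{W} by induction
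along the construction. Finally it appeals to two results of \cite{A1}, which
characterize preservation in terms of that index and compute the index of a
convex hull. Here the spaces and the operator are written down directly, and
surjectivity is an application of the triangle inequality. In any given copy
of $C(\omega^{\omega^\alpha})$ we then find a vector which the operator almost
annihilates. The reason it exists is that the images of the indicators of
nested sets have bounded variation at each point, and a sequence of bounded
variation which is small at many independent random times must have a term of
small expectation.

The example is modelled on that of \cite{A2}. Our measures are a closed-form
variant of the iterated two-point averages used there, and the sets $H_l$ of
Section 2 have the same role as in that paper. Changing the weight $1/2$ to
$2/3$ makes the measures relatively disjoint in the sense of Rosenthal
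\cite{R}. Lemma \ref{average} is a transfinite form of Pt\'ak's lemma
\cite{P}, proved by the repeated averages method of \cite{AA,AMT}. Such
averages on trees of ordinals appear in \cite{C}, and convex combinations
along weakly null trees were used to study the Szlenk index in \cite{AJO}.
What we add is the description by random chains and the variation argument
that replaces the Wolfe index. None of the results just mentioned is assumed.

We write $C(\beta)$ for the space of real or complex continuous functions on
the ordinal interval $[1,\beta]$, $\chi_V$ for the indicator of $V$, and
$K^{(\beta)}$ for the $\beta$-th derived set of $K$. Apart from elementary
duality, we use only the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: a
countable compact metric space $K$ for which $K^{(\beta)}$ is a single point
is homeomorphic to $[1,\omega^\beta]$.

\section{A Tree and Its Chains}

Fix countable ordinals $1\leq\gamma\leq\zeta$ and put $\alpha=\zeta+\gamma$.
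Let $\mathcal N$ be the countable set of all nonempty finite sequences
\[
s=((\beta_1,m_1),\dots,(\beta_k,m_k)),\qquad
\omega^\alpha>\beta_1>\dots>\beta_k,\quad m_i\in\mathbb N.
\]
We call these \emph{nodes} and put $\rho(s)=\beta_k$. Write $s\preceq t$ if
$s$ is an initial segment of $t$, and let $[t]=\{s\in\mathcal N:s\preceq t\}$.
Since $\rho$ is strictly decreasing along a chain (a totally ordered set of
nodes), every chain is finite. Define
\[
K=\{c\subset\mathcal N: c\text{ is a chain, possibly empty}\},\qquad
L=\{\emptyset\}\cup\{[t]:t\in\mathcal N\}.
\]
Thus $L$ consists of the chains which contain all predecessors of their
elements. Both sets are countable and closed in $\{0,1\}^{\mathcal N}$, and we
give them the induced topology.

\begin{lemma}\label{top}
$K$ and $L$ are homeomorphic to $[1,\omega^{\omega^\alpha}]$.
\end{lemma}

\begin{proof}
Put $\rho(c)=\rho(\max c)$ for a nonempty chain $c$, and
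$\rho(\emptyset)=\omega^\alpha$. Each $c\in K$ has a neighborhood in which all
other points $d$ satisfy $\rho(d)<\rho(c)$: take $K$ if $c=\emptyset$, and
$\{d\in K:d\cap[\max c]=c\}$ otherwise. Also, if $l\in L$ and $\beta<\rho(l)$,
then $l$ is a limit of distinct points of $L$ at which $\rho=\beta$. These are
obtained by adjoining to $l$ a next node with last entry $(\beta,m)$,
$m\in\mathbb N$. By induction on $\beta$ these two facts give
\[
\{l\in L:\rho(l)\geq\beta\}\subset L^{(\beta)}\subset K^{(\beta)}\subset
\{c\in K:\rho(c)\geq\beta\}.
\]
So $L^{(\omega^\alpha)}=K^{(\omega^\alpha)}=\{\emptyset\}$, and \cite{MS}
applies.
\end{proof}

\section{Construction of the Operator}

Since $\omega^\alpha=\omega^\zeta\omega^\gamma$, division with remainder gives,
for each node $s$,
\[
\rho(s)=\omega^\zeta q(s)+r(s),\qquad
q(s)<\omega^\gamma\leq\omega^\zeta,\quad r(s)<\omega^\zeta .
\]
The nodes with a given value of $q$ form a \emph{layer}. Along a chain $q$ is
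nonincreasing, and $r$ is strictly decreasing as long as the chain stays in
one layer.

Delete each layer with probability $1/3$, independently of the others, and let
$R$ be the random set of surviving nodes. Define
\[
(Tf)(l)=\mathbb E\,f(l\cap R),\qquad f\in C(K),\ l\in L.
\]
For each value of $R$ the map $l\mapsto l\cap R$ is continuous from $L$ to $K$,
so $Tf$ is continuous by the bounded convergence theorem. Hence
$T:C(K)\to C(L)$ is an operator of norm one.

\begin{proposition}\label{onto}
$T$ is surjective.
\end{proposition}

\begin{proof}
Let $\mu_l=T^*\delta_l$ be the distribution of $l\cap R$. Let $H_{[t]}$ be the
set of chains with largest node $t$, and let $H_\emptyset=\{\emptyset\}$. The
sets $H_l$, $l\in L$, are disjoint, and $\mu_l(H_l)\geq2/3$ because each node
survives with probability $2/3$. So for $b=(b_l)\in\ell_1(L)=C(L)^*$,
\[
\|T^*b\|\geq\Bigl\|\sum_l b_l\,\mu_l|_{H_l}\Bigr\|
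-\Bigl\|\sum_l b_l\,\mu_l|_{K\setminus H_l}\Bigr\|
\geq\tfrac23\|b\|-\tfrac13\|b\| .
\]
Thus $T^*$ is bounded below, and $T$ is onto.
\end{proof}

\section{The Operator on Copies of $C(\omega^{\omega^{\zeta+1}})$}

We need two elementary lemmas, neither of which involves $T$. The first is the
variation argument.

\begin{lemma}\label{variation}
Let $\epsilon>0$ and $n\in\mathbb N$ satisfy $1/n\leq\epsilon$ and
$(2/3)^n\leq\epsilon$. Let $h_1,\dots,h_{n^2}$ be random variables with
$|h_j|\leq1$ and $\sum_{j<n^2}|h_j-h_{j+1}|\leq1$. Suppose that
$E_1,\dots,E_{n^2}$ are independent events of probability $1/3$ and that
$|h_j|\leq\epsilon$ on $E_j$. Then $\mathbb E|h_j|\leq3\epsilon$ for some $j$.
\end{lemma}

\begin{proof}
Cut the indices into $n$ consecutive runs of length $n$. For one of the runs,
say $I$, the variation $v=\sum_{i,i+1\in I}|h_i-h_{i+1}|$ has
$\mathbb Ev\leq1/n$. Let $j\in I$. If some $E_i$ with $i\in I$ occurs, then
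$|h_j|\leq\epsilon+v$. The probability that none occurs is $(2/3)^n$. Hence
$\mathbb E|h_j|\leq\epsilon+1/n+(2/3)^n$.
\end{proof}

The second lemma will supply the coefficients of our vector.

\begin{definition}
Let $\Sigma_\xi$ be the set of nonempty strictly decreasing finite sequences
of ordinals less than $\omega^\xi$. Write $\sigma|i$ for the initial segment
of $\sigma$ of length $i$. Suppose that a finite set $O_\sigma$ of ordinals is
attached to each $\sigma\in\Sigma_\xi$. Given $\sigma$ of length $k$, call
$I\subset\{1,\dots,k\}$ \emph{descending} if there are $o_i\in O_{\sigma|i}$,
$i\in I$, such that $o_i>o_j$ whenever $i<j$.
\end{definition}

\begin{lemma}\label{average}
Let $\delta>0$ and $\lambda<\omega^\xi$, and suppose that
$O_\sigma\subset[0,\lambda)$ for all $\sigma\in\Sigma_\xi$. Then there are
$\sigma\in\Sigma_\xi$, of some length $k$, and weights $a_1,\dots,a_k\geq0$
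with sum $1$ such that $\sum_{i\in I}a_i\leq\delta$ for every descending set
$I$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=0$, then $\lambda=0$ and only the empty set
is descending, so take $\sigma=(0)$ and $a_1=1$. If $\xi$ is a limit, then
$\lambda<\omega^\eta$ for some $\eta<\xi$, and we restrict to $\Sigma_\eta$.

Let $\xi=\eta+1$, so that $\lambda\leq\omega^\eta m$ for some
$m\in\mathbb N$. Replace every attached ordinal by its remainder on division
by $\omega^\eta$. A descending set for the old ordinals is a union of at most
$m$ descending sets for the new ones. After dividing $\delta$ by $m$ we may
therefore assume that $O_\sigma\subset[0,\omega^\eta)$ for all $\sigma$.

Fix an integer $N\geq2/\delta$. We build $\sigma$ from $N$ successive blocks,
the $j$-th having its entries in $[\omega^\eta(N-j),\omega^\eta(N-j+1))$.
Suppose that the first $j-1$ blocks are chosen and form the sequence $\pi$.
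Let $\lambda_j<\omega^\eta$ be the largest ordinal attached to an initial
segment of $\pi$, or $0$ if there is none. For $\tau\in\Sigma_\eta$ obtain
$\tilde\tau$ by replacing each entry $\beta$ by $\omega^\eta(N-j)+\beta$.
Apply the inductive hypothesis, with $\delta/2$, to the sets
\[
O_{\pi^\frown\tilde\tau}\cap[0,\lambda_j),\qquad\tau\in\Sigma_\eta .
\]
This yields some $\tau$ and weights on it. Take $\tilde\tau$ as the $j$-th
block, with these weights divided by $N$.

Let $I$ be descending, as witnessed by $(o_i)$. The first block which $I$
meets has total weight $1/N$. If the $j$-th block comes later, then
$o_i<\lambda_j$ for the indices $i\in I$ in that block, so these have total
weight at most $\delta/(2N)$. Thus
$\sum_{i\in I}a_i\leq1/N+\delta/2\leq\delta$.
\end{proof}

\begin{proposition}\label{small}
Let $J:C(\omega^{\omega^{\zeta+1}})\to C(K)$ be an operator with $\|J\|\leq1$,
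and let $\epsilon>0$. Then $\|TJg\|\leq4\epsilon$ for some $g$ of norm one.
\end{proposition}

\begin{proof}
If $U_1,U_2,\dots$ are disjoint clopen subsets of
$[1,\omega^{\omega^{\zeta+1}}]$, then every finite sum of the $\chi_{U_j}$
with unimodular coefficients has norm at most one. Therefore
\begin{equation}\label{sum}
\sum_j|(J\chi_{U_j})(c)|\leq1\qquad\text{for all }c\in K.
\end{equation}
By an \emph{interval of order} $\beta$ we mean a set $(x,x+\omega^\beta]$. It
is nonempty and clopen, and for each $\beta'<\beta$ it contains infinitely
many disjoint intervals of order $\beta'$, namely
$(x+\omega^{\beta'}m,\,x+\omega^{\beta'}(m+1)]$, $m\in\mathbb N$. The whole
space is an interval of order $\omega^{\zeta+1}$.

\smallskip
\emph{Step 1: a gliding hump.} For each
$\sigma=(\beta_1,\dots,\beta_k)\in\Sigma_{\zeta+1}$ we choose, by induction on
$k$, an interval $V_\sigma$ of order $\beta_k$ and a finite set
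$D_\sigma\subset\mathcal N$ such that, with $f_\sigma=J\chi_{V_\sigma}$,
\begin{enumerate}
\item[(a)] $V_\sigma\subset V_{\sigma|i}$ for $i<k$;
\item[(b)] $D_\sigma$ is disjoint from the finite set
$W=\bigcup\{[s]:s\in D_{\sigma|i},\ i<k\}$;
\item[(c)] $|f_\sigma(c)|<\epsilon$ whenever $c\in K$ and
$c\cap D_\sigma=\emptyset$.
\end{enumerate}
The interval $V_{\sigma|(k-1)}$, or the whole space if $k=1$, contains
infinitely many disjoint intervals of order $\beta_k$. By \eqref{sum} we can
take for $V_\sigma$ one of them such that $|f_\sigma(c)|<\epsilon$ for each of
the finitely many chains $c\subset W$. The compact set
$\{|f_\sigma|\geq\epsilon\}$ is then covered by the open sets
$\{c\in K:t\in c\}$, $t\in\mathcal N\setminus W$. Let $D_\sigma$ consist of
the nodes $t$ occurring in a finite subcover.

\smallskip
\emph{Step 2: the vector.} Choose $n$ as in Lemma \ref{variation}. Apply Lemma
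\ref{average} with
\[
\xi=\zeta+1,\qquad\lambda=\omega^\zeta,\qquad\delta=\epsilon/n^2,\qquad
O_\sigma=q(D_\sigma)\cup r(D_\sigma),
\]
to obtain $\sigma$ and $a_1,\dots,a_k$. Write $V_i,D_i,f_i$ for
$V_{\sigma|i},D_{\sigma|i},f_{\sigma|i}$, and put
\[
g=\sum_{i=1}^k a_i\chi_{V_i}.
\]
The sets $V_i$ are nested and nonempty, so $\|g\|=1$.

\smallskip
\emph{Step 3: the estimate.} Fix $l\in L$ and let
$B=\{i:|(Tf_i)(l)|>3\epsilon\}$. It suffices to show that $B$ is a union of at
most $n^2$ descending sets, for then
\[
|(TJg)(l)|\leq3\epsilon+\sum_{i\in B}a_i\leq3\epsilon+n^2\delta=4\epsilon .
\]

If $i\in B$, then $l\cap D_i\neq\emptyset$ by (c). Let $s_i$ be the first node
of $l\cap D_i$. By (b), if $i<j$ then every node of $l\cap D_i$ strictly
precedes every node of $l\cap D_j$. Partition $B$ into the sets
\begin{align*}
B_*&=\{i\in B:l\cap D_i\text{ meets more than one layer}\},\\
B_\nu&=\{i\in B:q=\nu\text{ on }l\cap D_i\},\qquad\nu<\omega^\gamma .
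\end{align*}
If $i<j$ belong to $B_*$, then $q$ drops within $l\cap D_i$, so
$q(s_i)>q(s_j)$. If $i<j$ belong to the same $B_\nu$, then $r(s_i)>r(s_j)$.
Thus all these sets are descending, and it remains to see that fewer than
$n^2$ of the $B_\nu$ are nonempty.

Otherwise pick $i_1<\dots<i_{n^2}$ from distinct sets $B_\nu$. Put
$h_j=f_{i_j}(l\cap R)$, and let $E_j$ be the event that the layer containing
$l\cap D_{i_j}$ is deleted. These layers are distinct, so the $E_j$ are
independent. On $E_j$ the chain $l\cap R$ misses $D_{i_j}$, so
$|h_j|<\epsilon$ by (c). Also $|h_j|\leq1$, and \eqref{sum} applied to the
disjoint sets $V_{i_j}\setminus V_{i_{j+1}}$ gives
$\sum_{j<n^2}|h_j-h_{j+1}|\leq1$. By Lemma \ref{variation} there is a $j$ with
\[
|(Tf_{i_j})(l)|=|\mathbb Eh_j|\leq3\epsilon,
\]
which contradicts $i_j\in B$.
\end{proof}

Alspach's theorem now follows.

\begin{theorem}\label{main}
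Let $1\leq\zeta<\alpha<\zeta\omega<\omega_1$. There is a surjective operator
from $C(\omega^{\omega^\alpha})$ to itself which is not an isomorphism on any
subspace isomorphic to $C(\omega^{\omega^\alpha})$.
\end{theorem}

\begin{proof}
Let $m\geq1$ be the largest integer with $\zeta m<\alpha$. Then
$\alpha=\zeta m+\gamma$ with $1\leq\gamma\leq\zeta$. Replacing $\zeta$ by
$\zeta m$, we are in the setting of Section 1. By Lemma \ref{top} and
Proposition \ref{onto} we may regard $T$ as a surjection of
$C(\omega^{\omega^\alpha})$ onto itself.

Since $\zeta+1\leq\alpha$, extension by zero embeds
$C(\omega^{\omega^{\zeta+1}})$ in $C(\omega^{\omega^\alpha})$. If $T$ were an
isomorphism on a subspace $Y$ isomorphic to $C(\omega^{\omega^\alpha})$, there
would therefore be an operator $J:C(\omega^{\omega^{\zeta+1}})\to Y$ of norm
one with $TJ$ bounded below. This contradicts Proposition \ref{small}.
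\end{proof}

For $1\leq\gamma\leq\zeta$ we have in fact shown that the surjection $T$ on
$C(\omega^{\omega^{\zeta+\gamma}})$ does not preserve even
$C(\omega^{\omega^{\zeta+1}})$. The index estimates of \cite{A2} give the same
bound for the operators constructed there. As in that paper, the nonzero
exponents not covered by Theorem \ref{main} are the powers of $\omega$.

\end{document}
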